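\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{{\bf Proposition}}[section]
\newtheorem{coro}[propo]{{\bf Corollary}}
\newtheorem{lemma}[propo]{{\bf Lemma}}
\newtheorem{theor}[propo]{{\bf Theorem}}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\par\bigskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ds}{\mathbin{\dot{+}}}

\begin{document}

\begin{center} QUASI-IDENTITIES OF FINITE LIE ALGEBRAS AND LIE RINGS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
A Lie algebra with no non-abelian nilpotent subalgebra is known as an $A$-algebra. Ol'shanskii proved in 1974 that the quasi-identities of a finite group have a finite basis precisely when its Sylow subgroups are abelian, and Belkin found the corresponding criterion for finite associative rings in 1978. We solve the same problem for Lie algebras: a finite Lie ring, or a finite-dimensional Lie algebra over a finite field, has a finite basis of quasi-identities if and only if it is an $A$-algebra. There is no restriction on the characteristic.
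\par
The proof requires two structure theorems. The first says that a finite simple Lie $A$-algebra is three-dimensional over its centroid; this extends a result of Premet and Semenov to characteristics $2$ and $3$. The second says that every finite Lie $A$-algebra is built by split extensions from abelian algebras and direct sums of simple ones, in a number of steps that is bounded throughout the variety it generates.
\end{abstract}

\section{Introduction}

A {\em quasi-identity} is a universally quantified implication
$$ (w_1=0 \ \&\ \ldots\ \&\ w_m=0)\ \Longrightarrow\ w=0, $$
where, for Lie algebras, $w_1,\ldots,w_m,w$ are Lie polynomials. The algebras satisfying all the quasi-identities of $L$ form the {\em quasivariety} $\mathcal Q(L)$. We say that $L$ has a {\em finite basis of quasi-identities} if finitely many of them define $\mathcal Q(L)$. The identities of a finite group, associative ring or Lie ring always have a finite basis, but its quasi-identities need not, and the problem is to decide when they do.
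\par
Ol'shanskii \cite{ol} showed that a finite group has a finite basis of quasi-identities exactly when its nilpotent subgroups are abelian. Belkin \cite{bel} showed that a finite associative ring has one exactly when its nilpotent subrings have zero multiplication. The natural candidates among Lie algebras are therefore the {\em $A$-algebras}, those having no non-abelian nilpotent subalgebra. Their structure has been investigated by Premet and Semenov \cite{ps} and by Towers \cite{tow}, among others. Related work on quasi-identities includes that of Semenov \cite{sem} on metabelian varieties of Lie algebras with finitely many subquasivarieties, of Bestsennyi \cite{bes} on finite nilpotent algebras, and of Bahturin and Ol'shanskii \cite[Section 6.5]{bo2} on generic finite non-associative algebras. We know of no earlier criterion that covers all finite Lie algebras, in any characteristic. The known results on which we rely are gathered in the following theorem.

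\begin{theor}\label{t:known}
\begin{itemize}
\item[(i)] The identities of a finite Lie ring, or of a finite-dimensional Lie algebra over a finite field, have a finite basis.
\item[(ii)] A non-zero finite-dimensional Lie algebra over a finite field contains an element $x\neq0$ with $\ad x$ nilpotent.
\item[(iii)] A finite-dimensional simple Lie $A$-algebra over a finite field of characteristic $p>3$ becomes a direct sum of copies of $sl(2)$ over some finite extension field.
\end{itemize}
\end{theor}
\begin{pf}
Part (i) is due to Bahturin and Ol'shanskii \cite{bo} (see also \cite{bah}), part (ii) to Varea \cite{var}, and part (iii) to Premet and Semenov \cite{ps}.
\end{pf}

Our main result, Theorem \ref{t:main}, is that {\em a finite Lie ring, or a finite-dimensional Lie algebra over a finite field, has a finite basis of quasi-identities if and only if it is an $A$-algebra.} The chief obstacle lies in characteristics $2$ and $3$, where Theorem \ref{t:known}(iii) does not apply and the simple Lie algebras have not been classified.
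\par
Section two records some elementary facts. In section three we filter a finite $A$-algebra by means of a maximal subalgebra of ad-nilpotent elements, and examine two special forms that the associated graded algebra can take. In section four we show that no other form arises from a simple algebra. It follows that every finite simple $A$-algebra is three-dimensional over its centroid.
\par
Section five decomposes an arbitrary finite $A$-algebra into a tower of split extensions. For solvable algebras over a field this was done by Towers \cite[Theorem 3.1]{tow}, and we use his method of obtaining a complement as a Fitting null component.
\par
In section six we climb this tower to show that the existence of suitable homomorphisms into $L$ can be tested on subalgebras of bounded order. This gives the finite basis. The converse is a counting argument.
\par
The ring of scalars $\Phi$ is either $\mathbb Z$ or a finite field, and `algebra' means Lie algebra over $\Phi$. Simple algebras are non-abelian. We write $L^2=[L,L]$, and $Z_B(C)$ for the centraliser of $C$ in $B$. The symbol $\oplus$ is kept for direct sums of ideals, and $\ds$ denotes a direct sum of $\Phi$-modules.

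\section{Preliminary results}

Call $x\in L$ {\em nil} (in $L$) if $\ad x$ is nilpotent, and call a subalgebra {\em nil} if all of its elements are nil in $L$. Engel's theorem holds for finite Lie rings, so a nil subalgebra of a finite $A$-algebra is abelian. Every non-zero finite algebra has a non-zero nil element. Indeed, if $\Phi=\mathbb Z$ and $B$ is a non-zero $p$-primary component, then $pB$ consists of nil elements, and Theorem \ref{t:known}(ii) applies if $pB=0$.
\par
Fitting decompositions are also available in finite Lie rings. If $E$ is a set of commuting elements of a finite algebra $L$, we write $L_0(E)$ for the intersection of the Fitting null components of the maps $\ad e$, $e\in E$. This is a subalgebra, and $L=I+L_0(E)$ whenever $I$ is an ideal and the elements of $E$ act nilpotently on $L/I$.
\par
We begin with the familiar closure properties (compare \cite[Lemma 1]{ps}).

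\begin{lemma}\label{l:lift}
Let $I$ be an ideal of a finite $A$-algebra $L$. Every nilpotent subalgebra of $L/I$ is the image of an abelian subalgebra of $L$. The class of finite $A$-algebras is closed under subalgebras, homomorphic images and finite direct sums.
\end{lemma}
\begin{pf}
Let $B$ be minimal among the subalgebras mapping onto the given nilpotent subalgebra. For $x\in B$ the subalgebra $B_0(x)$ has the same image, so $B_0(x)=B$. Thus $B$ is nilpotent, and so abelian. This gives closure under homomorphic images, and the rest is clear.
\end{pf}

The action of an $A$-algebra on an abelian ideal resembles a coprime action of a finite group.

\begin{lemma}\label{l:action}
Let $W$ be an abelian ideal of a finite $A$-algebra $L$.
\begin{itemize}
\item[(i)] If $x\in L$ acts nilpotently on an $x$-invariant $\Phi$-submodule $V$ of $W$, then $[x,V]=0$.
\item[(ii)] $W=Z_W(K)\ds[K,W]$ for every subalgebra $K$ of $L$.
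\end{itemize}
\end{lemma}
\begin{pf}
(i) The subalgebra $\Phi x+V$ is nilpotent.
\par
(ii) We prove that $V=Z_V(K)\ds[K,V]$ for each $K$-submodule $V$ of $W$, by induction on $|V|$. We may suppose that $[K,V]\neq0$. Choose $e\in K$ whose image in $K/Z_K(V)$ is non-zero and nil. The Fitting components $V_0,V_1$ of $V$ relative to $e$ are then $K$-submodules, and $V_1\neq0$ by (i). Since $Z_{V_1}(K)=0$ and $[K,V_1]=V_1$, it suffices to apply the inductive hypothesis to $V_0$.
\end{pf}

If $d$ is an operator on a finite vector space of characteristic $p$, its semisimple part $d_s$ equals $d^{p^N}$ for suitable, arbitrarily large, $N$. In particular the semisimple part of a derivation is a derivation. Two further observations will be used.

\begin{lemma}\label{l:lin}
Let $L$ be a finite algebra over a field.
\begin{itemize}
\item[(i)] Let $\mathcal D$ be a set of commuting nilpotent operators on $L$. An operator which commutes with $\mathcal D$ and is nilpotent on $\bigcap_{d\in\mathcal D}\ker d$ is nilpotent on $L$.
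\item[(ii)] If $\sigma$ is a semisimple derivation of $L$, the subalgebra generated by $\sigma L$ is an ideal.
\end{itemize}
\end{lemma}
\begin{pf}
(i) The Fitting one component of the operator is $\mathcal D$-invariant, so if non-zero it would meet the common kernel non-trivially.
\par
(ii) We have $L=\ker\sigma\ds\sigma L$ and $[\ker\sigma,\sigma L]\subseteq\sigma L$.
\end{pf}

\section{Maximal nil subalgebras}

In this section $L$ is a non-zero finite $A$-algebra over a finite field $F$ of characteristic $p$, and $U$ is a maximal nil subalgebra of $L$. Thus $U$ is abelian and non-zero.

\begin{lemma}\label{l:self}
$Z_L(U)=U$.
\end{lemma}
\begin{pf}
Otherwise $Z_L(U)/U$ has a non-zero nil element $x+U$. Then $x$ is nil in $Z_L(U)$, and hence in $L$, by Lemma \ref{l:lin}(i) with $\mathcal D=\ad U$. So $U+Fx$ is a larger nil subalgebra.
\end{pf}

Put $L_{(-2)}=0$ and $L_{(i)}=\{x\in L:[x,U]\subseteq L_{(i-1)}\}$ for $i\geq-1$. These subspaces increase to $L$. We have $L_{(-1)}=U$, and $M=L_{(0)}$ is the normaliser of $U$. Induction on $i+j$ gives $[L_{(i)},L_{(j)}]\subseteq L_{(i+j)}$. Write $G_i=L_{(i)}/L_{(i-1)}$.
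\par
As is usual for transitive graded algebras, we identify $g\in G_i$ with the symmetric multilinear map
$$ U^{i+1}\to U,\qquad (u_0,\ldots,u_i)\mapsto[\ldots[[g,u_0],u_1],\ldots,u_i]. $$
Then $G_0=M/U$ is a subalgebra of $gl(U)$, and it acts on each $G_i$ in the natural way. Fixing all but one of the arguments of $g$ gives an element of $G_0$. For $b\in G_1$ we write $b(u)=[b,u]\in G_0$, so that
$$ b(u)v=b(v)u,\qquad (g\cdot b)(u)=[g,b(u)]-b(gu)\qquad(u,v\in U,\ g\in G_0). $$
If $G_1=0$ then $L=M$. By Lemma \ref{l:action}(i), applied to $M$,
\begin{equation}\label{e:nonil}
\text{if $g\in G_0$ is nilpotent on a $g$-invariant subspace $V\subseteq U$, then $gV=0$.}
\end{equation}
The first case that we need is the one in which $G_0$ is spanned by a projection of rank one.

\begin{lemma}\label{l:rank1}
Let $p\in\{2,3\}$, and let $U$ have greatest dimension among the nil subalgebras of $L$. Suppose that $U=Fe\ds U'$, where $e\neq0$, and that $G_0$ is spanned by the projection onto $Fe$ along $U'$. Let $t$ be the largest integer with $G_t\neq0$. Then $\dim G_i=1$ for $0\leq i\leq t$, and either $t\leq1$, or else $t=p=2$ and $U'\neq0$.
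\end{lemma}
\begin{pf}
An element of $G_i$, $i\geq0$, takes its values in $Fe$ and vanishes if any argument lies in $U'$. Hence $\dim G_i=1$ for $0\leq i\leq t$, and $d=\ad e$ maps $G_i$ injectively into $G_{i-1}$. So there are $x_i\in L_{(i)}$ with
$$ L=U'\ds Fx_{-1}\ds\ldots\ds Fx_t,\qquad x_{-1}=e,\qquad dx_i=x_{i-1}\quad(i\geq0). $$
We have $[x_0,e]=-e$ and $[M,U']=0$, and $x_0$ acts on $G_i$ as the scalar $i$ for $i\geq0$. The map $D=d^p$ is a derivation with kernel $L_{(p-2)}$. In particular it commutes with $\ad M$.
\par
If $p=3$ then $DL$ is invariant under $\ad x_1$. Neither $Fe$ nor $Fe+Fx_0$ is, so $t\neq2,3$. Consequently, if the lemma is false, then either $t\geq p+1$, or $t=p$ and $U'=0$. Put $P=Fx_{-1}+\ldots+Fx_p$. In the first case $P=dL\cap L_{(p)}$, and in the second $P=L$. Since $M$ normalises $Fe$, the space $P$ is $M$-invariant in both cases.
\par
For $h\in x_0+Fe$ consider the derivation $\theta(h)=(\ad h)^p-\ad h$. It kills $e$, so it commutes with $d$. As $d$ has a single Jordan block on $P$, the restriction of $\theta(h)$ to $P$ has the form $\sum_{j=1}^{p+1}c_jd^j$. It commutes with $\ad h$, while $[\ad h,d^j]=-jd^j$, so it is a scalar multiple of $D$. Jacobson's formula for $p$-th powers gives $\theta(x_0+\gamma e)=\theta(x_0)+\gamma^pD$. Since $F$ is perfect, we can choose $h$ with $\theta(h)P=0$.
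\par
Now $\ad h$ is diagonalisable on $P$ and $h\in DP$, so there is $h_1\in P$ with
$$ Dh_1=h,\qquad [h,h_1]=0. $$
If $u\in U'$ then $[u,h_1]$ lies in $P\cap\ker D$ and commutes with $h$. The eigenvalues $-1,\ldots,p-2$ of $\ad h$ on $P\cap\ker D$ are simple, so $[u,h_1]\in Fh$. Thus $U'+Fh+Fh_1$ is a nilpotent subalgebra, and is therefore abelian.
\par
Let $\sigma=(\ad h_1)_s$. As $[D,\ad h_1]=\ad h$ commutes with $\ad h_1$, the map $D$ commutes with $(\ad h_1)^p$ and hence with $\sigma$. So $\sigma$ preserves the eigenspaces of $\ad h$ on $\ker D$. These are $Fe$, $U'+Fh$ and, if $p=3$, a line $Ff$ with $[h,f]=f$ and $0\neq[e,f]\in Fh$. Now $\sigma$ kills $U'+Fh$. If $\sigma e=\mu e$ then, when $p=3$, the equation $\sigma[e,f]=0$ gives $\sigma f=-\mu f$. Hence $\sigma+\mu(\ad h)_s$ vanishes on $\ker D$. This operator is the semisimple part of $\ad w$, where $w=h_1+\mu h$, so it is zero by Lemma \ref{l:lin}(i). Thus $w$ is nil.
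\par
Since $Dw=h\neq0$, the nil subalgebra $U'+Fw$ has the same dimension as $U$, and so is maximal. But it is centralised by $h$, which is not nil. This contradicts Lemma \ref{l:self}.
\end{pf}

\begin{coro}\label{c:small}
Let $p\in\{2,3\}$, suppose that every nil subalgebra of $L$ has dimension at most one, and let $e\neq0$ be nil. Then $Z_L(e)=Fe$ and $\dim L\leq3$. If $\dim L\geq2$ then $e\in[L,e]$, and if $\dim L=3$ then $L$ is simple.
\end{coro}
\begin{pf}
Take $U=Fe$. If $G_0=0$ then $L=U$. Otherwise Lemma \ref{l:rank1} applies with $U'=0$ and gives $t\leq1$. If $t=1$, the relations $[e,x_0]=e$, $[e,x_1]=x_0$ and $[x_0,x_1]\in x_1+M$ show that $L$ is perfect. A three-dimensional perfect algebra is simple.
\end{pf}

The second case is peculiar to characteristic two, and we show that it cannot occur.

\begin{lemma}\label{l:exc}
Let $p=2$. Suppose that $U=Fx\ds Fy\ds U'$, with $x,y\neq0$, and that $G_0=F\bar a+F\bar c$, where $\bar a$ and $\bar c$ vanish on $U'$ and
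\begin{equation}\label{e:exc}
\bar ax=y,\qquad \bar ay=x,\qquad \bar cx=x,\qquad \bar cy=0 .
\end{equation}
Then $G_1=0$.
\end{lemma}
\begin{pf}
Suppose that $G_1\neq0$. Note that $[\bar c,\bar a]=\bar a$ and that $U_1=Fx+Fy$ is an absolutely irreducible $G_0$-module. Each $b\in G_1$ vanishes on $U'$. The equation $b(x)y=b(y)x$ shows that $b$ is a linear combination of the maps $b_1,b_2$ given by
$$ b_1(x)=\bar a,\quad b_1(y)=\bar c;\qquad b_2(x)=\bar c,\quad b_2(y)=0. $$
The derivations $X=(\ad x)^2$ and $Y=(\ad y)^2$ kill $M$, so they commute with $\ad M$. They induce the module homomorphisms $b\mapsto b(x)x$ and $b\mapsto b(y)y$ from $G_1$ to $U_1$. The first is injective, since $b_1(x)x=y$ and $b_2(x)x=x$. Hence it is an isomorphism and $G_1=Fb_1+Fb_2$. The second is zero. Any element outside $M$ can be carried into $L_{(1)}\setminus M$ by applying elements of $\ad U$, and $Z_L(U)=U$. It follows that
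$$ \ker X=M,\qquad YL_{(1)}=0,\qquad YL_{(2)}\subseteq U. $$

We next choose good representatives for $\bar a$ and $\bar c$. Start with any representatives $a_0,c_0\in M$, and let $a\in[c_0,a_0]+U_1$. Then $a$ represents $\bar a$ and $[c_0,a]\in a+U_1$. The map $(\ad a)^2$ projects $M$ onto $U_1$ and induces the identity on $G_1$. Hence the derivation $\theta(a)=(\ad a)^4+(\ad a)^2$ kills $M$ and induces an $M$-module homomorphism $G_1\to M$, whose image lies in $(\ad a)^2M=U_1$. By absolute irreducibility, $\theta(a)$ is a scalar multiple of $X$ on $L_{(1)}$. For $\mu\in F$ we have $(\ad(a+\mu x))^2=(\ad a)^2+\mu^2X+\mu\ad y$. Squaring again gives
$$ \theta(a+\mu x)=\theta(a)+\mu^2X+\mu^4X^2+\mu^2Y. $$
The last two terms vanish on $L_{(1)}$, so we can choose $a$ with $\theta(a)L_{(1)}=0$. Since $\bar a$ is invertible on $U_1$, we can then choose $c\in c_0+U_1$ with $[c,a]=a$.
\par
The derivations $\sigma=(\ad a)_s$ and $\tau=(\ad c)_s$ commute, because $(\ad a)^2c=0$. Both are diagonalisable on $L_{(1)}$, where $\sigma$ agrees with $(\ad a)^2$. Say that $v$ has weight $(i,j)$ if $\sigma v=iv$ and $\tau v=jv$. The maps $X$ and $Y$ preserve weights. The weight spaces of $M$ are $Fx$, $Fy$, $Fa$ and $Fc+U'$, with weights $(1,1)$, $(1,0)$, $(0,1)$ and $(0,0)$ respectively.
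\par
Choose $v\in L_{(1)}$ of weight $(1,1)$ with $Xv=x$, and put $v'=[a,v]$ and $w=[v,v']$. Then $v$ and $v'$ represent $b_2$ and $b_1$, and $[a,v']=\sigma v=v$. So $[a,w]=0$. The element $w$ lies in $L_{(2)}$ and has weight $(0,1)$. Now $Yw\in U$, while $Xw=[x,v']+[v,y]$ lies in $M$ and represents $b_1(x)+b_2(y)=\bar a$. Comparing weights, we obtain
$$ Yw=0,\qquad Xw=a. $$
Next, $X[w,[w,y]]=[[a,w],y]=0$. So $[w,[w,y]]$ is an element of $M$ of weight $(1,0)$, and it equals $\lambda^2y$ for some $\lambda\in F$. Put $z=w+\lambda a$. Then
$$ [z,[z,y]]=\lambda^2y+\lambda^2y=0,\qquad [y,[y,z]]=Yz=0,\qquad X[z,y]=[a,y]\neq0. $$
Thus $y$ and $z$ generate a non-abelian nilpotent subalgebra, a contradiction.
\end{pf}

\section{Finite simple Lie $A$-algebras}

We keep the notation of section three. The next lemma shows that, when $G_1\neq0$, the algebra $G_0$ has a direct summand of one of the two kinds just studied, over a possibly larger field. Central $p$-th powers are used to force a subalgebra to be one-dimensional, much as in \cite[Lemma 6.1]{tow}.

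\begin{lemma}\label{l:summand}
Let $p\in\{2,3\}$, let $U$ have greatest dimension among the nil subalgebras of $L$, and suppose that $G_1\neq0$. Then there is an associative $F$-subalgebra $k$ of $\End U$ which is a field, with identity element $\varepsilon$ say, and which commutes with $G_0$, such that $J=\varepsilon G_0$ is a $k$-space contained in $G_0$. Some $e\in J$ has $e_s=\varepsilon$. Moreover, with $U_1=\varepsilon U$, either
\begin{itemize}
\item[(i)] $\dim_kU_1=1$ and $J=k$; or
\item[(ii)] $p=2$ and $J=k\bar a+k\bar c$, where (\ref{e:exc}) holds for some $k$-basis $x,y$ of $U_1$.
\end{itemize}
\end{lemma}
\begin{pf}
The elements $b(u)$, for $b\in G_1$ and $u\in U$, span a non-zero ideal $K$ of $G_0$. If $r\in\End U$ commutes with $G_0$, then $b(ru)v=b(v)ru=rb(u)v$. Hence
\begin{equation}\label{e:linear}
rb(u)=b(ru),\qquad rK\subseteq K.
\end{equation}
Let $E$ be a nil subalgebra of $K$ of greatest dimension. Each $e\in E$ is nil in $G_0$, so $e_s\in\End U$ commutes with $G_0$. The map $e\mapsto e_s$ is linear on $E$, and is injective by (\ref{e:nonil}). Let $R$ be the associative $F$-algebra generated by its image, with no identity adjoined. This is a non-zero commutative algebra of semisimple operators, so it is a direct sum of fields. Let $k$ be one of these fields and $\varepsilon$ its identity.
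\par
For $r\in R$ and $e\in E$, the element $re$ is nil in $K$ and commutes with $E$. Hence $RE\subseteq E$. Define $J=\varepsilon K$; we shall see at the end that this equals $\varepsilon G_0$. By (\ref{e:linear}), $J$ is an $A$-algebra over $k$ and $K=J\oplus(1-\varepsilon)K$. So $\varepsilon E$ has greatest $F$-dimension among the nil subalgebras of $J$. The map $e\mapsto e_s$ from $\varepsilon E$ to $k$ is $k$-linear, injective and non-zero. Thus $\varepsilon E=ke$ for some $e$ with $e_s=\varepsilon$, and Corollary \ref{c:small} applies to $J$ over $k$.
\par
Regard $J$ as a subalgebra of $gl_k(U_1)$, and write $e=1+n$ with $n$ nilpotent. Consider the space of all $k$-linear maps $b:U_1\to J$ satisfying $b(u)v=b(v)u$. It is non-zero by (\ref{e:linear}), and $n$ acts nilpotently on it by $(n\cdot b)(u)=[n,b(u)]-b(nu)$. So it contains some $b\neq0$ with
$$ b(nu)=[e,b(u)]\qquad(u\in U_1). $$
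The image of $b$ is invariant under $\ad e$, so it contains $Z_J(e)=ke$; say $e=b(v)$. If $b(u)=0$ then $eu=b(u)v=0$, and so $u=0$. Therefore
$$ \dim_kU_1\leq\dim_kJ\leq3. $$
If $\dim_kJ=1$ we have (i). Otherwise $e\in[J,e]$, so $e$ has trace zero on $U_1$. Since $e$ is unipotent, this forces $\dim_kU_1=p$.
\par
Suppose that $p=3$. Then $\dim_kJ=3$ and $b$ is bijective. Choose $h\in J$ with $[e,h]=e$. As in Lemma \ref{l:rank1}, $\ad h$ has eigenvalues $-1,0,1$, so there is $f\in J$ with $[h,f]=f$ and $[e,f]=h$. Let $u_0,u_1,u_2$ be the preimages of $e,h,f$ under $b$. Then $nu_0=0$, $nu_1=u_0$ and $nu_2=u_1$, and the symmetry of $b$ gives
$$ hu_0=eu_1=u_0+u_1,\qquad fu_0=eu_2=u_1+u_2,\qquad fu_1=hu_2. $$
From $[h,f]u_0=fu_0$ we get $hu_1=2(u_1+u_2)$. From $[n,h]=e$ we then get $nhu_2=hu_1+eu_2=0$, so $hu_2=\beta u_0$ with $\beta\in k$. For $\lambda\in k$ the elements $e$, $h+\lambda e$, $f+\lambda h-\lambda^2e$ satisfy the same relations as $e,h,f$, and
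$$ (h+\lambda e)(u_2+\lambda u_1-\lambda^2u_0)=(\beta-\lambda^3)u_0. $$
We may therefore assume that $\beta=0$. Then $fu_1=0$, and $[h,f]u_1=fu_1$ gives $f(u_1+u_2)=0$. Hence $f^2=0$, contrary to (\ref{e:nonil}).
\par
So $p=2$. Since $gl_2(k)$ is solvable, $J$ is not simple, and so $\dim_kJ=2$. Put $\bar a=e$, so that $\bar a^2=1$, and choose $c\in J$ with $[c,\bar a]=\bar a$. Then $\tr\bar a=0$ and $\tr(c\bar a)=\tr(c[c,\bar a])=0$. Hence $\det(c+\lambda\bar a)=\lambda^2+\det c$, and some $\bar c\in c+k\bar a$ kills a vector $y\neq0$. With $x=\bar ay$ we have (\ref{e:exc}), and so (ii).
\par
It remains to check that $\varepsilon G_0=J$. Each $g\in G_0$ acts $k$-linearly on $U_1$ and normalises $J$. This is enough in case (i). In case (ii) every derivation of $J$ is inner and $U_1$ is absolutely irreducible, so $g$ acts on $U_1$ as $j+\lambda$, with $j\in J$ and $\lambda\in k$. Then $g-j-\lambda e\in G_0$ acts on $U_1$ as $-\lambda n$. As $n\neq0$, it follows from (\ref{e:nonil}) that $\lambda=0$.
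\end{pf}

In a central simple algebra this summand turns out to be the whole of $G_0$, and the classification follows.

\begin{theor}\label{t:simple}
Every finite simple Lie $A$-algebra is three-dimensional over its centroid.
\end{theor}
\begin{pf}
The centroid is a finite field $F$. As an algebra over $F$, the given algebra $L$ is an $A$-algebra which stays simple under extension of scalars \cite[Chapter X]{jac}. By Theorem \ref{t:known}(iii) we may suppose that $p\in\{2,3\}$. Let $U$ be a nil subalgebra of greatest dimension. It is not an ideal, so $G_1\neq0$ and Lemma \ref{l:summand} applies. We claim that $k=F\varepsilon$ and $G_0=J$.
\par
Suppose not. Let $F'$ be a finite extension of $F$ which splits $k$, and let $\delta$ be a primitive idempotent of $k\otimes F'$. If $k\neq F\varepsilon$, put $B=ke$ and $g=(\varepsilon-\delta)e$. Otherwise choose $0\neq g\in(1-\varepsilon)G_0$ and put $B=ke+Fg$. In both cases $B$ is an abelian subalgebra of $G_0$, the elements $\delta e$ and $g$ of $B\otimes F'$ are not nilpotent, and $g\delta=\delta g=0$. By Lemma \ref{l:lift}, $\delta e$ and $g$ have commuting representatives $m,m'\in M\otimes F'$. Then $\sigma=(\ad m)_s$ and $\tau=(\ad m')_s$ are commuting non-zero derivations of $L\otimes F'$ which preserve the filtration.
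\par
Let $\varphi\in G_i\otimes F'$, viewed as a multilinear map. Since $\delta$ commutes with $G_0$, applying $\delta$ to any one argument of $\varphi$ has the same effect as applying it to the value. As $(\delta e)_s=\delta$, it follows that $\sigma$ sends $\varphi$ to $-i\,\delta\circ\varphi$. This map is annihilated by $g$, because $g\delta=\delta g=0$. So $\tau\sigma$ is zero on every $G_i\otimes F'$. Being semisimple, it is zero on $L\otimes F'$. But the image of $\sigma$ generates $L\otimes F'$, by Lemma \ref{l:lin}(ii), so $\tau=0$. This contradiction proves the claim.
\par
Put $U'=(1-\varepsilon)U$. Case (ii) of Lemma \ref{l:summand} is now excluded by Lemma \ref{l:exc}. So Lemma \ref{l:rank1} applies, and $t=1$ or $t=p=2$. In the notation of its proof, the image of $(\ad x_0)_s$ is spanned by two eigenvectors, with eigenvalues $-1$ and $1$. Their product lies in the kernel of $(\ad x_0)_s$, so they generate a subalgebra of dimension at most three. This subalgebra is $L$, by Lemma \ref{l:lin}(ii).
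\end{pf}

\section{Decomposition results}

We return to algebras over $\Phi$. Call a finite algebra {\em strongly semisimple} if it is a direct sum of simple ideals (possibly none). Theorem \ref{t:simple} enters the rest of the paper through the following lemma.

\begin{lemma}\label{l:ss}
Let $S$ be a strongly semisimple finite $A$-algebra.
\begin{itemize}
\item[(i)] If $Z$ is a central ideal of a finite algebra $Y$ and $Y/Z\cong S$, then $Y=Z\oplus Y^2$.
\item[(ii)] If $S$ is an ideal of a finite $A$-algebra $L$, then $L$ splits over $S$.
\end{itemize}
\end{lemma}
\begin{pf}
(i) Since $Y=Z+Y^2$, it is enough to show that $|Y^2|\leq|S|$. Let $Y_i$ be the preimage of the simple summand $S_i$. For $i\neq j$ we have $[Y_i,Y_j]=[Y_i^2,Y_j]=0$, by the Jacobi identity, so $Y^2=\sum Y_i^2$. If $S_i$ has characteristic $p$, then $Y_i^2$ is a perfect central extension of $S_i$ over $\mathbb F_p$. Over $\overline{\mathbb F}_p$ the algebra $S_i$ becomes a direct sum of three-dimensional simple ideals. By the same argument, $Y_i^2\otimes\overline{\mathbb F}_p$ is the sum of the derived algebras of their preimages. Each of these is spanned by three products, so $|Y_i^2|\leq|S_i|$.
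\par
(ii) We first check that $\Der S/\ad S$ is abelian. A derivation preserves each simple summand, and is linear over its centroid because a finite field has no non-zero derivations. Over the algebraic closure of the centroid the summand is three-dimensional space with the cross product (see \cite[Chapter I, Section 4]{jac}). Its derivations are the matrices $D$ with $D+D^{\rm T}=(\tr D)1$, and the inner ones are the alternating matrices. In odd characteristic, taking traces shows that $D$ is alternating. In characteristic two the diagonal entries give $\tr D=0$, so $D$ is symmetric; and a commutator of symmetric matrices is alternating.
\par
Now put $C=Z_L(S)$. Then $L/(S+C)$ is abelian, so by Lemma \ref{l:lift} there is an abelian subalgebra $B/C$ of $L/C$ with $L=S+B$. The $\Phi$-module $L/C$ embeds in $\Der S$ and so is semisimple. We can therefore shrink $B/C$ until it is complementary to $(S+C)/C$. Then $B\cap S\subseteq C\cap S=0$.
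\end{pf}

Call a finite algebra {\em reductive} if it is the direct sum of an abelian ideal and a strongly semisimple ideal. Let $\rho(L)$ be the intersection of $L^2$ with all ideals $P$ such that $L/P$ is simple. This is the smallest ideal with reductive factor algebra. Hence $\rho$ commutes with surjective homomorphisms, and $\rho(L)\neq L$ if $L\neq0$. Let $\ell(L)$ be the least $i\geq0$ with $\rho^i(L)=0$. For solvable $L$ the series $\rho^i(L)$ is the derived series.

\begin{lemma}\label{l:ideal}
If $L$ is a finite $A$-algebra, each $\rho^i(L)$ is an ideal of $L$.
\end{lemma}
\begin{pf}
It suffices to show that if $X$ is an ideal of $L$, and $P$ is an ideal of $X$ with $X/P$ simple, then $[L,P]\subseteq P$. For $y\in L$, the map $P\to X/P$ given by $m\mapsto[y,m]+P$ is a homomorphism of $X$-modules. Suppose that it is non-zero, with kernel $P'$. Then $P/P'\cong X/P$ as $X$-modules, so $P/P'$ is an abelian ideal of $X/P'$. A non-zero nil element of $X/P$ acts on it nilpotently but non-trivially, contrary to Lemma \ref{l:action}(i).
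\end{pf}

Define classes $\mathcal C_0\subseteq\mathcal C_1\subseteq\ldots$ of finite algebras as follows. The class $\mathcal C_0$ contains only the zero algebra. An algebra is in $\mathcal C_{r+1}$ if it has the form $W\ds K$, where $W$ is an abelian or strongly semisimple ideal and $K$ is a subalgebra belonging to $\mathcal C_r$.

\begin{theor}\label{t:split}
Every finite Lie $A$-algebra $L$ belongs to $\mathcal C_{2\ell(L)}$.
\end{theor}
\begin{pf}
We use induction on $\ell=\ell(L)$, the case $\ell\leq1$ being clear. The derived algebra of $\rho^{\ell-1}(L)$ is a strongly semisimple ideal of $L$, and it has a complement by Lemma \ref{l:ss}(ii). Passing to this complement, we see that it is enough to prove that $L$ splits over $W=\rho^{\ell-1}(L)$ when $W$ is abelian.
\par
Put $X=\rho^{\ell-2}(L)$, so that $X/W=A\oplus S$ with $A$ abelian and $S$ strongly semisimple. The algebra $X/[X,W]$ is a central extension of $A\oplus S$. In it the preimage of $A$ is nilpotent, and hence abelian. Applying Lemma \ref{l:ss}(i) to the preimage of $S$ shows that $X/[X,W]$ is reductive. Thus $[X,W]=W$, and so $Z_W(X)=0$ by Lemma \ref{l:action}(ii).
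\par
Choose a non-zero nil element in each simple summand of $S$. Together with $A$, these elements span an abelian nil subalgebra which generates $X/W$ as an ideal. By Lemma \ref{l:lift} this subalgebra is the image of an abelian subalgebra $E$ of $X$. Since $X$ is an ideal, the elements of $E$ act nilpotently on $L/W$. Hence $L=W+K$, where $K=L_0(E)$.
\par
As $W$ is abelian, $W\cap K$ is an ideal of $L$. It is centralised by $E$, by Lemma \ref{l:action}(i). Its centraliser in $X$ is therefore an ideal containing $W+E$, and so equals $X$. Thus $W\cap K\subseteq Z_W(X)=0$.
\end{pf}

This gives bounds that hold throughout a variety.

\begin{coro}\label{c:var}
Let $L$ be a finite $A$-algebra and let $H$ be a finite algebra in the variety generated by $L$. Then $H$ is an $A$-algebra, $H\in\mathcal C_{2|L|}$, and every minimal ideal of $H$ has order at most $|L|$.
\end{coro}
\begin{pf}
The algebra $H$ is a homomorphic image of a subdirect product $B$ of finitely many subalgebras $L_j$ of $L$. So it is an $A$-algebra, by Lemma \ref{l:lift}. Since $\rho^i(B)$ projects onto $\rho^i(L_j)$, we have $\ell(H)\leq\ell(B)=\max\ell(L_j)\leq|L|$. Finally $B$, and hence $H$, has a series of ideals whose factors have order at most $|L|$. A minimal ideal embeds in one of these factors.
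\end{pf}

\section{Quasi-identities of finite Lie algebras}

Recall that, when $H$ and $L$ are finite, $H\in\mathcal Q(L)$ if and only if the homomorphisms $H\to L$ separate the elements of $H$ (see \cite{gor}). We therefore need to construct homomorphisms on $H$ from homomorphisms on small subalgebras. For maps $f$ and $g$ we write $(f,g)$ for the map $x\mapsto(f(x),g(x))$, defined on their common domain.
\par
We deal first with modules. The lemma below is a form of Auslander's theorem on morphisms determined by modules (see \cite[Chapter XI]{ars}); we prove the version that we need.

\begin{lemma}\label{l:mod}
For each $s$ there is an $n$ with the following property. Let $R$ be an associative ring with $1$, let $W$ be a finite left $R$-module with a submodule $N$, and let $f:W\to Y$ be a homomorphism, where $|R|,|N|,|Y|\leq s$. Then $W$ has a submodule $W^\circ\supseteq N$ of order at most $n$ such that, for every homomorphism $g:W^\circ\to X$ with $|X|\leq s$, there is a homomorphism $g':W\to X$ with
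$$ g'|_N=g|_N,\qquad (f,g')(W)\subseteq(f,g)(W^\circ). $$
\end{lemma}
\begin{pf}
Consider triples $(Z,\pi,\iota)$, where $Z$ is a module of order at most $s^2$ and $\pi:Z\to Y$, $\iota:N\to Z$ are homomorphisms. Up to isomorphism their number is bounded in terms of $s$. A {\em solution} of such a triple on a submodule $V\supseteq N$ is a homomorphism $\varphi:V\to Z$ with $\pi\varphi=f|_V$ and $\varphi|_N=\iota$. We claim that a triple with no solution on $W$ has no solution on some submodule of bounded order.
\par
Write $Z^*=\Hom_{\mathbb Z}(Z,\mathbb Q/\mathbb Z)$. Then $\Hom_R(V,Z)$ is naturally the character group of $Z^*\otimes_RV$. So there is a solution on $V$ if and only if the character defined by $f$ and $\iota$ vanishes on the kernel of the natural map
$$ (Y^*\otimes_RV)\times(Z^*\otimes_RN)\longrightarrow Z^*\otimes_RV. $$
Suppose that this fails for $V=W$, at an element $\xi$ of the kernel. We can write $\xi$ using $N$ and at most $s$ further elements of $W$. Its image then has the form $\sum_{\chi\in Z^*}\chi\otimes w_\chi$. Let $\Omega$ be the set of all tuples $\omega=(\omega_\chi)$ in $R$ with $\sum\chi\omega_\chi=0$; its size is bounded. The image of $\xi$ is zero, so right exactness of the tensor product gives elements $v_\omega\in W$ with $w_\chi=\sum_{\omega\in\Omega}\omega_\chi v_\omega$ for every $\chi$. Let $V$ be generated by $N$, the elements used to write $\xi$, and the $v_\omega$. The same expression $\xi$ shows that there is no solution on $V$. This proves the claim.
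\par
Let $W^\circ$ be the sum of $N$ and one such $V$ for each triple having no solution on $W$. Given $g$, take $Z=(f,g)(W^\circ)$, let $\pi$ be the first projection, and let $\iota=(f,g)|_N$. This triple has a solution on $W^\circ$, and hence one on $W$. The second component of the latter is the required $g'$.
\end{pf}

The decomposition of section five allows us to carry this over to Lie algebras.

\begin{propo}\label{p:local}
Let $\mathcal V$ be the variety generated by a finite $A$-algebra $L$. For each $r$ and $s$ there is an $n$ with the following property. Suppose that
\begin{itemize}
\item[(i)] $H=W\ds K\in\mathcal V$ is finite, where $W$ is an abelian or strongly semisimple ideal and $K\in\mathcal C_r$ is a subalgebra;
\item[(ii)] $f$ is a homomorphism from $H$ to an algebra of order at most $s$; and
\item[(iii)] $N\subseteq W$ is an ideal of $H$, of order at most $s$, centralised by $\ker f$.
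\end{itemize}
Then $H$ has a subalgebra $H^\circ\supseteq N$ of order at most $n$ such that, for every homomorphism $g:H^\circ\to T$ with $|T|\leq s$, there is a homomorphism $g':H\to T$ with
$$ g'|_N=g|_N,\qquad (f,g')(H)\subseteq(f,g)(H^\circ). $$
\end{propo}
\begin{pf}
We use induction on $r$. Here `bounded' means bounded in terms of $L$, $r$ and $s$. Put $I=K\cap\ker f$.
\par
First we write $W=W'\oplus W''$, where $W'$ and $W''$ are ideals of $H$ with
$$ N\subseteq W',\qquad [I,W']=0,\qquad f(W'')=0. $$
If $W$ is abelian, take $W'=Z_W(I)$ and $W''=[I,W]$, using Lemma \ref{l:action}(ii). Otherwise the simple summands of $W$ are ideals of $H$. Let $W'$ be the sum of those which lie in $N$ or are not killed by $f$, and let $W''$ be the sum of the rest; then $|W'|\leq s^2$. The projection $H\to W'\ds K$ along $W''$ is a homomorphism which fixes $N$ and does not alter the values of $f$. So we may assume that $W=W'$.
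\par
If $r=0$ put $K^\circ=K=0$. Otherwise let $K^\circ$ be the subalgebra of $K$ given by the inductive hypothesis, applied to $f|_K$ and the zero ideal. Its defining property, applied to the zero homomorphism, shows that $f(K^\circ)=f(K)$. Hence $K=K^\circ+I$.
\par
If $W$ is not abelian put $W^\circ=W$. If it is abelian, let $R$ be the ring of endomorphisms of $W$ generated by $\Phi$ and $\ad K$. The finite algebra $L$, and hence $H$, satisfies identities $mx=0$ and $(\ad x)^ay=(\ad x)^by$ with $m>0$ and $a<b$. Since $[I,W]=0$, the elements of $K$ induce at most $s$ operators on $W$. The ordered monomials in these operators with exponents less than $b$ span $R$ over $\Phi$, so $|R|$ is bounded. Let $W^\circ$ be given by Lemma \ref{l:mod}, applied to $N$ and the $R$-module homomorphism $W\to W/(W\cap\ker f)\cong f(W)$.
\par
In both cases $H^\circ=W^\circ\ds K^\circ$ is a subalgebra of bounded order. Let $g:H^\circ\to T$ be a homomorphism with $|T|\leq s$. There is a homomorphism $g_K:K\to T$ with $(f,g_K)(K)\subseteq(f,g)(K^\circ)$. There is also a homomorphism $g_W:W\to g(W^\circ)$ which agrees with $g$ on $N$ and satisfies
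$$ (f,g_W)(W)\subseteq(f,g)(W^\circ),\qquad g_W([x,w])=[g(x),g_W(w)]\quad(x\in K^\circ,\ w\in W). $$
Indeed, if $W$ is not abelian we take $g_W=g|_W$. If it is abelian, the kernel of $g|_{W^\circ}$ is invariant under $K^\circ+I=K$. So $g(W^\circ)$ is an $R$-module, and Lemma \ref{l:mod} supplies $g_W$.
\par
Given $x\in K$, choose $x^\circ\in K^\circ$ with $f(x^\circ)=f(x)$ and $g(x^\circ)=g_K(x)$. Then $x-x^\circ\in I$, so for $w\in W$ we have
$$ g_W([x,w])=g_W([x^\circ,w])=[g_K(x),g_W(w)]. $$
Hence $g'(w+x)=g_W(w)+g_K(x)$ defines a homomorphism, and it has the required properties.
\end{pf}

For the converse we use a generic quotient of a nilpotent algebra of class two. Counting arguments of this kind for alternating forms are familiar from the theory of $p$-groups; compare \cite{ol2}.

\begin{propo}\label{p:neg}
Let $L$ be a finite algebra which is not an $A$-algebra. For every $n$ there is a finite algebra $H\notin\mathcal Q(L)$ all of whose $n$-generator subalgebras lie in $\mathcal Q(L)$.
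\end{propo}
\begin{pf}
We may take $n\geq|L|$. There are $x,y\in L$ such that $z=[x,y]$ is non-zero and commutes with $x$ and $y$. If $\Phi=\mathbb Z$, by taking primary components and a multiple of $x$ we can arrange that $x$ and $y$ have $p$-power order and $z$ has order $p$. Let $\Lambda$ be the quotient of $\Phi$ by the annihilator of $\{x,y\}$, so that $\Lambda$ is a finite field or $\mathbb Z/p^a\mathbb Z$. Let $k$ be its residue field and $q=|k|$. Then $\Phi z\cong k$, and one of $\Phi x$, $\Phi y$ is isomorphic to $\Lambda$.
\par
Let $B_m=\Lambda^m\ds\bigwedge^2k^m$, where the second summand is central and $[u,v]=\bar u\wedge\bar v$ for $u,v\in\Lambda^m$. Let $e_1,\ldots,e_m$ be the standard basis of $\Lambda^m$. For $i<j$ there is a homomorphism $B_m\to L$ sending $e_i$ to $x$, $e_j$ to $y$, and the other $e_l$ to $0$. Together with the coordinate maps $B_m\to\Lambda$, these separate the elements of $B_m$. Hence $B_m\in\mathcal Q(L)$.
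\par
At most $q^{mn+n^2}$ elements of $\bigwedge^2k^m$ lie in $\bigwedge^2V$ for some $n$-dimensional subspace $V$. The same bound holds for the number of alternating forms on $k^m$ of rank at most $n$. Let $m$ be a multiple of $4$, and choose a subspace $R$ of $\bigwedge^2k^m$ of dimension $d=m(m-1)/4$ uniformly at random. A given non-zero element lies in $R$ with probability at most $q^{-d}$, and a given non-zero form vanishes on $R$ with probability at most $q^{-d}$. So, for large $m$, we can choose $R$ such that
\begin{itemize}
\item[(a)] $R\cap\bigwedge^2V=0$ whenever $\dim V=n$; and
\item[(b)] no non-zero alternating form of rank at most $n$ vanishes on $R$.
\end{itemize}
Put $H=B_m/R$. Any $n$ elements of $\Lambda^m$ lie in a free direct summand of rank $n$. So, by (a), any $n$ elements of $H$ lie in a subalgebra isomorphic to the direct sum of $B_n$ and some copies of the abelian algebra $k$. This subalgebra belongs to $\mathcal Q(L)$.
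\par
Suppose that a homomorphism $g:H\to L$ is non-zero on $H^2$, and let $\lambda$ be a non-zero $k$-linear functional on $g(H^2)$. Then $\lambda([g(e_i),g(e_j)])$ is the matrix of a non-zero alternating form vanishing on $R$. This matrix has at most $|L|$ distinct rows, contrary to (b). So every homomorphism $H\to L$ kills $H^2\neq0$, and $H\notin\mathcal Q(L)$.
\end{pf}

We can now prove the main result.

\begin{theor}\label{t:main}
Let $L$ be a finite Lie ring, or a finite-dimensional Lie algebra over a finite field. The following are equivalent:
\begin{itemize}
\item[(i)] $L$ has a finite basis of quasi-identities;
\item[(ii)] $L$ has a basis of quasi-identities in finitely many variables;
\item[(iii)] $L$ is an $A$-algebra.
\end{itemize}
\end{theor}
\begin{pf}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{p:neg}.
\par
Assume (iii). Let $\mathcal V$ be the variety generated by $L$, and let $n$ be given by Proposition \ref{p:local} for $r=2|L|$ and $s=|L|^{|L|}$. We claim that a finite algebra $H\in\mathcal V$ lies in $\mathcal Q(L)$ whenever all of its subalgebras of order at most $n$ do.
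\par
We argue by induction on $|H|$, and may suppose that $H\neq0$. By Corollary \ref{c:var} we can write $H=W\ds K$ as in Proposition \ref{p:local}(i), with $W\neq0$. By induction, $H/W\cong K\in\mathcal Q(L)$. It suffices to find, for each minimal ideal $N$ of $H$, a homomorphism $H\to L$ which is non-zero on $N$. If $N\not\subseteq W$, there is one which factors through $H/W$.
\par
If $N\subseteq W$, let $f$ be the natural map $H\to H/Z_H(N)$. Since $|N|\leq|L|$, its image has order at most $s$. Proposition \ref{p:local} provides a subalgebra $H^\circ\supseteq N$ of order at most $n$. As $H^\circ\in\mathcal Q(L)$, some homomorphism $g:H^\circ\to L$ is non-zero on $N$. The corresponding $g':H\to L$ is then non-zero on $N$ too. This proves the claim.
\par
By Theorem \ref{t:known}(i), $\mathcal V$ is defined by finitely many identities. Up to isomorphism there are only finitely many algebras of order at most $n$ outside $\mathcal Q(L)$. For each of them, adjoin a quasi-identity of $L$ that fails in it. An algebra satisfying the resulting finite set lies in $\mathcal V$, so its finitely generated subalgebras are finite. By the claim they lie in $\mathcal Q(L)$, and hence so does the algebra itself. This gives (i).
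\end{pf}

For simple algebras the criterion takes an explicit form.

\begin{coro}
A finite simple Lie ring or Lie algebra has a finite basis of quasi-identities if and only if it is three-dimensional over its centroid.
\end{coro}
\begin{pf}
A non-abelian nilpotent subring spans a nilpotent subalgebra of dimension at least three over the centroid. So a three-dimensional simple algebra is an $A$-algebra. Now apply Theorems \ref{t:simple} and \ref{t:main}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ars} M. Auslander, I. Reiten and S.O. Smal\o, {\em Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{bah} Yu.A. Bahturin, {\em Identical Relations in Lie Algebras}, De Gruyter Expositions in Mathematics 68, De Gruyter, 2021.

\bibitem{bo} Yu.A. Bahturin and A.Yu. Ol'shanskii, Identical relations in finite Lie rings, {\em Mat. Sb.} {\bf 96(138)} (1975), 543--559; {\em Math. USSR-Sb.} {\bf 25} (1975), 507--523.

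\bibitem{bo2} Yu.A. Bahturin and A.Yu. Ol'shanskii, Locally finite varieties of nonassociative algebras, arXiv:2603.09655 (2026).

\bibitem{bel} V.P. Belkin, Quasi-identities of finite rings and lattices, {\em Algebra i Logika} {\bf 17} (1978), 247--259.

\bibitem{bes} I.P. Bestsennyi, Quasi-identities of finite nilpotent algebras (abstract of a deposited paper), {\em Sibirsk. Mat. Zh.} {\bf 34} (1993), no. 2, 221.

\bibitem{gor} V.A. Gorbunov, {\em Algebraic Theory of Quasivarieties}, Consultants Bureau, New York, 1998.

\bibitem{jac} N. Jacobson, {\em Lie Algebras}, Interscience, New York, 1962.

\bibitem{ol} A.Yu. Ol'shanskii, Conditional identities in finite groups, {\em Sibirsk. Mat. Zh.} {\bf 15} (1974), 1409--1413.

\bibitem{ol2} A.Yu. Ol'shanskii, The number of generators and orders of abelian subgroups of finite $p$-groups, {\em Mat. Zametki} {\bf 23} (1978), 337--341.

\bibitem{ps} A.A. Premet and K.N. Semenov, Varieties of residually finite Lie algebras, {\em Mat. Sb.} {\bf 137(179)} (1988), 103--113; {\em Math. USSR-Sb.} {\bf 65} (1990), 109--118.

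\bibitem{sem} K.N. Semenov, Metabelian varieties of Lie algebras with a finite lattice of subquasivarieties, {\em Izv. Vyssh. Uchebn. Zaved. Mat.} (1991), no. 10, 76--80.

\bibitem{tow} D.A. Towers, Solvable Lie $A$-algebras, {\em J. Algebra} {\bf 340} (2011), 1--12. Results are numbered as in the arXiv preprint of 2009.

\bibitem{var} V.R. Varea, Existence of ad-nilpotent elements and simple Lie algebras with subalgebras of codimension one, {\em Proc. Amer. Math. Soc.} {\bf 104} (1988), 363--368.

\end{thebibliography}

\end{document}
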